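\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The rotation number for almost periodic distributions]{The rotation number for almost periodic distributions: existence and the inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

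\begin{abstract}
We prove that the rotation number of a one-dimensional Schr\"odinger operator exists for potentials in $H^{-1}_{\rm loc}$ that are almost periodic only in the mean. We then determine which functions arise. On a compact interval, the rotation numbers are exactly the nonnegative nondecreasing functions whose derivative has bounded logarithmic potential. The strictly increasing ones are realized by smooth limit-periodic potentials. For uniformly almost periodic distributions we prove the gap labelling theorem, and we exhibit a smooth nondecreasing function that is not the rotation number of any of them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The spectrum of a periodic Schr\"odinger operator on the line can be read off from its quasimomentum. Floquet theory is not available for a general almost periodic potential, but one quantity survives: the average speed at which a real solution and its derivative wind around the origin. Johnson and Moser \cite{JM} showed that this \emph{rotation number} $\rho(E)$ exists for Bohr almost periodic potentials. It is continuous and nondecreasing in the energy, it grows exactly on the spectrum, and in each gap $2\rho$ belongs to the frequency module; see also \cite{J}. Up to a factor $\pi$ it is the integrated density of states. This leads to two questions. For which potentials does the rotation number exist, and which functions of the energy does it produce?

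On the first question, existence has been extended to Stepanov almost periodic functions \cite{Z} and to almost periodic $\delta$-interactions \cite{DZ}. Damanik, Zhang and Zhou \cite{DZZ} proved existence and continuity for potentials
\begin{equation}\label{dzz}
q(x)+\sum_{i\in\Z}v_i\delta(x-x_i),
\end{equation}
where the $x_i$ are uniformly separated, $q$ is bounded and jumps only at the $x_i$, and the data are jointly almost periodic. Later work treats $\alpha$-norm almost periodic measures \cite{DMZZ} and Sturm--Liouville operators with Bohr almost periodic coefficients \cite{TWXZ}. All these notions of almost periodicity are uniform in the space variable. It is noted in \cite{TWXZ} that the spectral analysis of the singular models by means of the rotation number remained to be developed.

On the second question, Craig and Simon \cite{CS} proved that the integrated density of states is log-H\"older continuous, and Gorodetski and Kleptsyn \cite{GK} gave a dynamical proof. Gan and Kr\"uger \cite{GaK} showed that no better modulus holds in general. The closest converse known to us is due to Craig \cite{Cr}. For discrete operators that are almost periodic in a weak sense, he realized prescribed functions that are slightly more regular than log-H\"older; a modulus $|\log s|^{-\alpha}$ with $\alpha>1$ suffices. Kotani \cite{Ko} and Carmona and Kotani \cite{CK} studied the inverse problem for stationary random operators, which need not be almost periodic. Examples with a regular density of states are constructed in \cite{DF,AD}.

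We consider the equation
\begin{equation}\label{eq}
-\psi''+\mu\psi=E\psi,\qquad \mu=\sigma'+\tau,\quad \sigma\in L^2_{\rm loc}(\R),\quad\tau\in L^1_{\rm loc}(\R),
\end{equation}
with $\sigma,\tau$ real. Thus $\mu$ is an arbitrary real element of $H^{-1}_{\rm loc}(\R)$. We introduce classes $\cS\subset\cW\subset\cB$ of Stepanov, Weyl and Besicovitch type. The smallest one already contains \eqref{dzz} and every translation bounded measure whose convolutions with test functions are Bohr almost periodic. Our results are the following.

\begin{itemize}
\item The rotation number exists for every $\mu\in\cB$ and is log-H\"older continuous jointly in $\mu$ and $E$ (Theorems~\ref{exist} and~\ref{cont}). No boundedness, separation or compactness is assumed. Neither the integrability nor the Sobolev exponent in our hypotheses can be lowered (Proposition~\ref{sharp}).
\item A function $r:[a,b]\to[0,\infty)$, extended by constants to $\R$, is the restriction to $[a,b]$ of the rotation number of some $\mu\in\cB$ if and only if it is nondecreasing and
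\begin{equation}\label{dini}
\sup_{E\in\R}\int_0^1\frac{r(E+s)-r(E-s)}{s}\,ds<\infty
\end{equation}
(Theorem~\ref{inverse}). The potential can be taken smooth, bounded and in $\cW$. If $r$ is strictly increasing it can be taken limit-periodic, so for such $r$ the criterion is also exact in the classes of \cite{JM} and \cite{DZZ}.
\item For $\mu\in\cS$, the rotation number determines the spectrum and labels the gaps (Theorem~\ref{gap}). Some nondecreasing $C^\infty$ function is not the rotation number of any $\mu\in\cS$ (Theorem~\ref{obstr}). Hence the criterion fails in general for uniformly almost periodic potentials.
\end{itemize}
The characterization concerns compact energy intervals. We do not describe the possible rotation numbers on the whole line at once.

Section~\ref{s2} defines the three classes. Section~\ref{s3} contains a stability estimate for the Pr\"ufer angle, which replaces the usual skew-product argument and gives existence and continuity in Section~\ref{s4}. In Section~\ref{s5} we solve the inverse problem by superposing infinitely many solitons. Section~\ref{s6} treats the class $\cS$.

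We use the following conventions.
\begin{itemize}
\item $C$ and $c$ are positive constants that may change from line to line.
\item An \emph{integer interval} is an interval $I=[n_1,n_2]$ with $n_1<n_2$ in $\Z$.
\item A \emph{limit-periodic} function is a uniform limit of continuous periodic functions.
\end{itemize}

\section{Almost Periodicity}\label{s2}

\subsection{Three Classes of Potentials}

For a pair $p=(\sigma,\tau)$ as in \eqref{eq} and an integer interval $I=[n_1,n_2]$, put
\[
|p|_n=\Big(\int_n^{n+1}(\sigma^2+|\tau|)\,dx\Big)^{1/2},\qquad [p]_I=\sum_{n_1\le n<n_2}|p|_n,
\]
and
\[
\|p\|_B=\limsup_{N\to\infty}\frac{[p]_{[0,N]}}N,\quad
\|p\|_W=\limsup_{N\to\infty}\sup_{|I|=N}\frac{[p]_I}N,\quad
\|p\|_S=\sup_n|p|_n .
\]
These quantities satisfy the triangle inequality, and $\|p\|_B\le\|p\|_W\le\|p\|_S$.

\begin{definition}
A pair belongs to $\cB$, $\cW$ or $\cS$ if it is a limit of pairs of real trigonometric polynomials with respect to $\|\cdot\|_B$, $\|\cdot\|_W$ or $\|\cdot\|_S$, respectively. A potential belongs to one of these classes if it equals $\sigma'+\tau$ for a pair in that class.
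\end{definition}

Each class is a vector space. By the Cauchy--Schwarz inequality, $\cB$ contains every function that is Besicovitch almost periodic in the $L^1$ mean. It also contains $\sum v_n\delta(x-n)$ for every sequence $(v_n)$, bounded or not, that is Besicovitch almost periodic in the $\ell^1$ mean. To see this, take $\tau=v_n$ and $\sigma=v_n(n+1-x)$ on $[n,n+1)$, so that $|p|_n\le|v_n|+|v_n|^{1/2}$.

\subsection{Measures and Distributions}

\begin{lemma}\label{dist}
Let $\mu$ be a real distribution and $s>-1$. Suppose that for every $\varphi\in C_c^\infty(\R)$ the function $\mu*\varphi$ is Bohr almost periodic and $\sup_y\|\varphi\,\mu(\cdot+y)\|_{H^s}<\infty$. Then $\mu\in\cS$.
\end{lemma}

\begin{proof}
We may assume $s\le0$. Fix a real $\varphi\in C_c^\infty$ with integral one, and let $\chi(x)=1_{[0,\infty)}(x)-\int_{-\infty}^x\varphi$. Then $\chi$ has compact support and $\chi'=\delta-\varphi$. Hence $\mu=\sigma'+\tau$ with
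\begin{equation}\label{canon}
\sigma=\mu*\chi,\qquad\tau=\mu*\varphi .
\end{equation}
Let $\varphi_\e=\e^{-1}\varphi(\cdot/\e)$ for $\e\le1$. Both $\tau$ and $\sigma*\varphi_\e=\mu*(\chi*\varphi_\e)$ are Bohr almost periodic. We have
\[
|\hat\chi(\xi)(1-\hat\varphi(\e\xi))|\le C\e^{s+1}(1+|\xi|)^s,
\]
and the kernel $\chi-\chi*\varphi_\e$ is supported in a fixed interval. Therefore $\|\sigma-\sigma*\varphi_\e\|_{L^2(n,n+1)}\le C\e^{s+1}$ for all $n$.
\end{proof}

\begin{remark}
A translation bounded measure satisfies the Sobolev bound for every $s<-1/2$. This applies to the potentials \eqref{dzz}. Their almost periodicity in \cite{DZZ} provides, for each small $\e$, a relatively dense set of $k\in\Z$ with the following property: translation by $x_k$ moves the points and the weights by less than $\e$, and changes $q$ by less than $\e$ outside the $2\e$-neighborhood of the points. These $x_k$ are relatively dense in $\R$ and are $C_\varphi\e$-almost periods of $\mu*\varphi$. So the potentials of \cite{DZZ} lie in $\cS$.
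\end{remark}

\section{Pr\"ufer Variables}\label{s3}

\subsection{Argument and Zeros}

Following Savchuk and Shkalikov \cite{SS}, let $\psi^{[1]}=\psi'-\sigma\psi$ and $Y=(\psi^{[1]},\psi)^T$. For $\psi\in H^1_{\rm loc}$, equation \eqref{eq} at a complex energy $z$ is equivalent to
\begin{equation}\label{sys}
Y'=\begin{pmatrix}-\sigma&\tau-\sigma^2-z\\1&\sigma\end{pmatrix}Y .
\end{equation}
For a nontrivial real solution at a real energy $E$, a continuous branch of $\theta=\arg(\psi^{[1]}+\ii\psi)$ satisfies
\begin{equation}\label{theta}
\theta'=(\cos\theta+\sigma\sin\theta)^2+(E-\tau)\sin^2\theta .
\end{equation}
Write $\Delta_I\theta$ for the increment of $\theta$ over an interval $I$. The equation is $\pi$-periodic in $\theta$ and its solutions cannot cross, so the increments of any two solutions differ by at most $\pi$.

Near a zero $x_0$ of $\psi$, the function $t=\tan\theta$ solves $t'=1+gt$ with $g$ integrable, and so it has the sign of $x-x_0$. Thus $\theta$ crosses $\pi\Z$ only upwards, and
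\begin{equation}\label{zeros}
\big|\Delta_{[x,y]}\theta-\pi\,\#\{\text{zeros of }\psi\text{ in }(x,y]\}\big|<\pi .
\end{equation}

\begin{definition}
The \emph{rotation number} is $\rho(E)=\lim_{x\to+\infty}\Delta_{[0,x]}\theta/x$, if this limit exists.
\end{definition}

By \eqref{zeros}, $\rho(E)$ is $\pi$ times the density of zeros. It is nonnegative and depends neither on the solution nor on the pair representing $\mu$. It agrees with the rotation numbers of \cite{JM,DZZ}, whose angles also satisfy \eqref{zeros}. Since $\Delta_{[x,y]}\theta>-\pi$, it suffices to take the limit along integers.

For initial data independent of $E$, the usual Wronskian computation gives
\begin{equation}\label{mono}
\partial_E\theta(x,E)=|Y(x)|^{-2}\int_0^x\psi^2>0\qquad(x>0).
\end{equation}
In particular, $\rho$ is nondecreasing. Taking $\theta(0)=0$, we also see that the number of Dirichlet eigenvalues of $(0,x)$ in $[E_1,E_2]$ is
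\begin{equation}\label{count}
\pi^{-1}\big(\theta(x,E_2)-\theta(x,E_1)\big)+O(1).
\end{equation}

\subsection{Growth and Stability}

We absorb the energy into the pair by replacing $\tau$ with $\tau-z$. This increases $|p|_n$ by at most $|z|^{1/2}$. In the next computation $z=0$, and $\tau$ may be complex.

Fix an integer interval $I=[n_1,n_2]$ and numbers $k_n\ge\max(1,|p|_n)$ for $n_1\le n<n_2$. Put $k_n=0$ for other $n$, and $K=\sum k_n$. Let $k$ be the function on $I$ that is affine between integers and satisfies $k(n)=k_{n-1}+k_n$. Then $k\ge k_n$ on $[n,n+1]$, $\int_Ik\le2K$, and $\int_I|k'|\le2K$. Consequently
\[
\alpha:=k+\frac{|k'|}k+2|\sigma|+\frac{\sigma^2+|\tau|}k\qquad\text{satisfies}\qquad\int_I\alpha\le7K .
\]
The vector $Y_k=(\psi^{[1]},k\psi)^T$ solves a linear system whose matrix has norm at most $\alpha$. In the real case its argument $\phi$ can be chosen with $|\phi-\theta|<\pi/2$, and
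\begin{equation}\label{phi}
\phi'=f(x,\phi):=k\cos^2\phi+\Big(2\sigma+\frac{k'}k\Big)\sin\phi\cos\phi+\frac{\sigma^2-\tau}k\sin^2\phi .
\end{equation}
Note that $|f|\le\alpha$ and $|\partial_\phi f|\le\alpha$.

\begin{lemma}\label{growth}
Let $K=|I|(1+|z|^{1/2})+[p]_I$. Every nontrivial solution of \eqref{sys} satisfies $e^{-8K}\le|Y(n_2)|/|Y(n_1)|\le e^{8K}$. For real $z$, we have $|\Delta_I\theta|\le7K+\pi$.
\end{lemma}

\begin{proof}
Take $k_n=1+|z|^{1/2}+|p|_n$. The first statement follows from Gronwall's inequality for $Y_k$, since $|Y|\le|Y_k|\le K|Y|$ at the endpoints. The second follows from \eqref{phi}.
\end{proof}

The idea of comparing two angles between suitable stopping times is also used in \cite{GK}. The weight $k$ allows us to apply it to large and singular potentials.

\begin{lemma}\label{stab}
Let $\theta,\tilde\theta$ solve \eqref{theta} for $(p,E)$ and $(\tilde p,\tilde E)$, and put
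\[
K=|I|\big(1+|E|^{1/2}+|\tilde E|^{1/2}\big)+[p]_I+[\tilde p]_I,\qquad D=[p-\tilde p]_I+|I|\,|E-\tilde E|^{1/2}.
\]
There is an absolute constant $C$ such that
\[
|\Delta_I\theta-\Delta_I\tilde\theta|\le C\big(1+K/T+e^TD\big)\qquad\text{for all }T>0 .
\]
\end{lemma}

\begin{proof}
We may assume $E=\tilde E=0$. Use $k_n=1+|p|_n+|\tilde p|_n$ for both pairs. The two vector fields \eqref{phi} satisfy
\[
|f-\tilde f|\le\beta:=|\sigma-\tilde\sigma|+\frac{|\sigma^2-\tilde\sigma^2|+|\tau-\tilde\tau|}k .
\]
With $d_n=|p-\tilde p|_n\le k_n$, the Cauchy--Schwarz inequality gives
\[
\int_n^{n+1}\beta\le d_n+(d_nk_n+d_n^2)/k_n\le3d_n .
\]
Hence $I$ can be divided into at most $1+7K/T+3e^TD$ intervals $J$ with $\int_J(\alpha/T+e^T\beta)\le1$.

On such a $J$, solutions for $f$ and $\tilde f$ with the same initial value differ by at most $\exp(\int_J\alpha)\int_J\beta\le1$. Changing the initial value changes an increment by at most $\pi$. So $|\Delta_J\phi-\Delta_J\tilde\phi|\le1+\pi$. Summing over $J$ and using $|\phi-\theta|,|\tilde\phi-\tilde\theta|<\pi/2$ completes the proof.
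\end{proof}

\section{Rotation Number}\label{s4}

\subsection{Existence}

We use the theorem of Johnson and Moser \cite{JM} in the following form. For a Bohr almost periodic potential, $\Delta_{[y,y+x]}\theta/x$ converges as $x\to\infty$, uniformly in $y$ and in the solution.

\begin{theorem}\label{exist}
If $\mu\in\cB$, then $\rho(E)$ exists and is finite for every $E\in\R$. If $\mu\in\cW$, then $\Delta_{[y,y+x]}\theta/x\to\rho(E)$ uniformly in $y\in\R$ and in the solution.
\end{theorem}

\begin{proof}
Let $p\in\cB$ represent $\mu$, and let $\tilde p$ be a pair of trigonometric polynomials with $\|p-\tilde p\|_B\le\delta\le1$. Its rotation number $\tilde\rho(E)$ exists by \cite{JM}. With $M=2+2|E|^{1/2}+2\|p\|_B<\infty$, Lemma~\ref{stab} gives
\[
\limsup_{N\to\infty}\big|N^{-1}\Delta_{[0,N]}\theta-\tilde\rho(E)\big|\le C(M/T+e^T\delta).
\]
So the upper and lower limits of $N^{-1}\Delta_{[0,N]}\theta$ are finite and differ by at most twice the right-hand side. Let $\delta\to0$ and then $T\to\infty$.

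For $p\in\cW$, the same estimate holds with $\|\cdot\|_W$ in place of $\|\cdot\|_B$ and with a supremum over all integer intervals of length $N$. General intervals are handled by $\Delta_{[x,y]}\theta>-\pi$.
\end{proof}

\subsection{Continuity}

\begin{theorem}\label{cont}
Let $p,\tilde p\in\cB$ have rotation numbers $\rho,\tilde\rho$, and put
\[
M=1+|E|^{1/2}+|\tilde E|^{1/2}+\|p\|_B+\|\tilde p\|_B,\qquad\delta=\|p-\tilde p\|_B+|E-\tilde E|^{1/2}.
\]
Then, with an absolute constant $C$,
\begin{equation}\label{logH}
|\rho(E)-\tilde\rho(\tilde E)|\le\frac{CM}{\log(2+M/\delta)},
\end{equation}
where the right-hand side is zero if $\delta=0$. Moreover,
\begin{equation}\label{diniB}
\int_0^1\frac{\rho(E+s)-\rho(E-s)}s\,ds\le16\pi\big(2+|E|^{1/2}+\|p\|_B\big).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{stab}, the left-hand side of \eqref{logH} is at most $C(M/T+e^T\delta)$. Since $\delta\le M$, the choice $T=\frac12\log(2+M/\delta)$ gives \eqref{logH}. If $\delta=0$, let $T\to\infty$.

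The proof of \eqref{diniB} is a finite-volume form of the subharmonicity argument of Craig and Simon \cite{CS}. Let $Y(0,z)=(1,0)^T$, and consider the entire function
\[
F(z)=Y(N,E)^TY(N,z)/|Y(N,E)| .
\]
For real $t$ we have $F(t)=|Y(N,t)|\cos(\theta(N,t)-\theta(N,E))$. Hence the number $n_N(s)$ of zeros of $F$ in $|z-E|\le s$ satisfies
\[
n_N(s)\ge\pi^{-1}\big(\theta(N,E+s)-\theta(N,E-s)\big)-1 .
\]
Put $K=N(2+|E|^{1/2})+[p]_{[0,N]}$. By Lemma~\ref{growth}, $F(E)\ge e^{-8K}$ and $|F|\le e^{8K}$ on $|z-E|=1$. Jensen's formula yields $\int_0^1n_N(s)\,ds/s\le16K$. Divide by $N$ and apply Fatou's lemma.
\end{proof}

\subsection{Sharpness}

The first example below shows that the mean of $|p|_n$ cannot be replaced by the mean of any function of slower growth. The second shows that the conclusion of Theorem~\ref{exist} can fail under the hypotheses of Lemma~\ref{dist} with $s=-1$. It follows the pattern of Oxtoby's sequence \cite{O}.

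\begin{proposition}\label{sharp}
\leavevmode
\begin{itemize}
\item[i)] There is a pair $p$ with no rotation number at any energy such that $N^{-1}\sum_{0\le n<N}h(|p|_n)\to0$ for every $h\ge0$ with $h(0)=0$ and $h(t)=o(t)$ as $t\to\infty$.
\item[ii)] There is a locally bounded potential $\mu=\sigma'$ with $|\sigma|\le1$ such that $\mu*\varphi$ is limit-periodic for every $\varphi\in C_c^\infty$, but $\rho(0)$ does not exist.
\end{itemize}
\end{proposition}

\begin{proof}
\fbox{i)} Let $\sigma=0$, and let $\tau=-4^j$ on $[2^j,2^j+1]$ for $j\ge1$ and $\tau=0$ elsewhere. The condition on the means is clear. Lemma~\ref{growth} gives $\theta(x)=O(x)$, while $\theta$ increases by $2^j+O(1)$ across $[2^j,2^j+1]$. So $\theta(x)/x$ has no limit.

\fbox{ii)} Fix a small $\eta>0$. Choose integers $L_j\uparrow\infty$ and $P_j$ inductively so that the sets $A_j=\{n\in\Z:\dist(n,P_j\Z)\le L_j\}$ have density at most $2^{-j}\eta$, and $\bigcup_{i<j}A_i$ contains at most $2\eta L_j$ points of $[0,L_j)$. Put $\sigma_j=0$ for even $j$ and $\sigma_j(x)=\sin(2\pi N_jx)$ for odd $j$, with integers $N_j\ge j$ to be chosen. On $[n,n+1]$ let $\sigma=\sigma_j$, where $j$ is the first index with $n\in A_j$.

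The part of $\sigma$ coming from indices $j\le J$ is periodic. The remaining part contributes $O(1/J)$ to $\mu*\varphi=\sigma*\varphi'$, uniformly in $x$. Thus $\mu*\varphi$ is limit-periodic.

Let $\theta_j$ solve \eqref{theta} for $(\sigma_j,0)$ and $E=0$, with $\theta_j(0)=0$. For even $j$ it is identically bounded by $\pi/2$. For odd $j$, we have $\sigma_j\rightharpoonup0$ and $\sigma_j^2\rightharpoonup\frac12$ weakly as $N_j\to\infty$. By the Arzel\`a--Ascoli theorem, $\theta_j$ then converges uniformly on $[0,L_j]$ to a solution of $\theta'=\cos^2\theta+\frac12\sin^2\theta$. So we can choose $N_j$ with $\theta_j(L_j)=L_j/\sqrt2+O(1)$.

Since $[(\sigma-\sigma_j,0)]_{[0,L_j]}\le4\eta L_j$, Lemma~\ref{stab} gives
\[
|\theta(L_j)-\theta_j(L_j)|\le C(1+L_j/T+e^T\eta L_j).
\]
Take $T$ large and then $\eta$ small. For large $j$ the right-hand side is less than $L_j/10$, so $\theta(L_j)/L_j$ does not converge.
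\end{proof}

\section{Prescribing the Rotation Number}\label{s5}

In this section $\nu$ is a probability measure on a compact interval $[a_0,b]$ such that
\begin{equation}\label{U}
U:=\sup_{E\in\R}\int\log^+\frac1{|t-E|}\,d\nu(t)<\infty,
\end{equation}
and $\ell>0$ is given. We place one soliton at each point of $\ell\Z$, with eigenvalues distributed according to $\nu$. Limits of multisoliton potentials are studied in \cite{GKZ}, and the positions of solitons in a gas in \cite{Do}. Our task is to order the eigenvalues so that the limit is controlled by \eqref{U} alone.

\subsection{Eigenvalues}

Let $Q:[0,1]\to[a_0,b]$ be a nondecreasing function that maps Lebesgue measure to $\nu$. The measure $\nu$ has no atoms. If its support is an interval, we take $Q$ to be the continuous inverse of its distribution function.

For $n\in\Z$ and $j\ge0$, let $\eta_j(n)\in\{0,1\}$ be the parity of $\lfloor n/2^j\rfloor+j$, and put
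\[
t_n=\sum_{j\ge0}\eta_j(n)2^{-j-1},\qquad\lambda_n=Q(t_n).
\]
Up to indexing, $(t_n)$ is P\"oschel's distal sequence \cite{P}. The first $J$ digits place $t_n$ in a closed dyadic interval of length $2^{-J}$, and this defines a bijection between such intervals and residues of $n$ modulo $2^J$. Hence $(t_n)_{n\ge1}$ is equidistributed, and $(\lambda_n)_{n\ge1}$ is distributed according to $\nu$.

\begin{lemma}\label{leja}
For all $i\in\Z$ and all integers $R\ge1$,
\[
\sum_{0<|j-i|\le R}\log^+\frac1{|\lambda_j-\lambda_i|}\le32UR .
\]
In particular, the $\lambda_n$ are distinct.
\end{lemma}

\begin{proof}
We first show that $|t_n-t_m|\ge1/(16|n-m|)$ for $n\ne m$. Let $2^J\le|n-m|<2^{J+1}$. The first index $j_0$ at which the digits differ satisfies $j_0\le J$; say $\eta_{j_0}(n)=1$. Then
\[
t_n-t_m=\sum_{j>j_0}\big(1+\eta_j(n)-\eta_j(m)\big)2^{-j-1},
\]
and all terms are nonnegative. Suppose the terms $j=J+1,J+2,J+3$ all vanish. Then $\lfloor n/2^{J+1}\rfloor$ and $\lfloor m/2^{J+1}\rfloor$ are congruent to $2$ and $5$ modulo $8$, in some order. This is impossible, since they differ by at most one. Hence $t_n-t_m\ge2^{-J-4}$.

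The points $t_j$ with $|j-i|\le R$ are therefore separated by $1/(32R)$. For $j\ne i$, let $I_j$ be the interval of this length that starts at $t_j$ and points towards $t_i$. These intervals do not overlap, and $|Q(t)-\lambda_i|\le|\lambda_j-\lambda_i|$ on $I_j$. So the sum is at most $32R\int_0^1\log^+(1/|Q(t)-\lambda_i|)\,dt\le32UR$.
\end{proof}

For $E_0\ge b+1$ put $\kappa_n=\sqrt{E_0-\lambda_n}$. These numbers lie between $\kappa_-=\sqrt{E_0-b}$ and $\kappa_+=\sqrt{E_0-a_0}$. For $i\ne j$ let
\[
B_{ij}=\Big(\frac{\kappa_i+\kappa_j}{\kappa_i-\kappa_j}\Big)^2=\frac{(\kappa_i+\kappa_j)^4}{(\lambda_i-\lambda_j)^2}\ge1 .
\]
Lemma~\ref{leja} gives
\begin{equation}\label{B}
\prod_{0<|j-i|\le R}B_{ij}\le e^{\gamma R},\qquad\gamma=64U+8\log(2\kappa_+).
\end{equation}
As $E_0\to\infty$, $\kappa_-$ grows like $\sqrt{E_0}$ and $\gamma$ like $\log E_0$. We fix $E_0$ so large that
\begin{equation}\label{E0}
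2\kappa_-\ell\ge3\gamma+2 .
\end{equation}

\subsection{Solitons}

We use the classical description of reflectionless potentials by Kay and Moses \cite{KM}, with their determinant expanded by Cauchy's formula. For a finite set $\Lambda$ and any $c_i>0$, let
\[
w(S;x)=\prod_{i\in S}c_ie^{2\kappa_ix}\prod_{i<j\text{ in }S}B_{ij}^{-1},\qquad
q_\Lambda=-2\Big(\log\sum_{S\subset\Lambda}w(S;x)\Big)'' .
\]
Then the negative spectrum of $-d^2/dx^2+q_\Lambda$ consists exactly of the simple eigenvalues $-\kappa_i^2$, $i\in\Lambda$. We take
\[
\Lambda=\{n_1+1,\dots,n_2\},\qquad c_i=e^{-2\kappa_ii\ell}\prod_{j\in\Lambda,\ j<i}B_{ij}.
\]

\begin{lemma}\label{limit}
There is a smooth function $q$, bounded together with all its derivatives, such that for all $\Lambda$ as above
\begin{align*}
|q(x)-q_\Lambda(x)|&\le Ce^{-c\dist(x,\{n_1\ell,n_2\ell\})}&&\text{for }x\in[n_1\ell,n_2\ell],\\
|q_\Lambda(x)|&\le Ce^{-c\dist(x,\{n_1\ell,n_2\ell\})}&&\text{for }x\notin[n_1\ell,n_2\ell].
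\end{align*}
The constants do not depend on $\Lambda$. Moreover, for every $\e>0$ there are $R$ and $\delta>0$ with the following property: if $|\lambda_{m+i}-\lambda_{m'+i}|\le\delta$ for $|i|\le R$, then
\begin{equation}\label{local}
|q(m\ell+y)-q(m'\ell+y)|\le\e\qquad\text{for }0\le y\le\ell .
\end{equation}
\end{lemma}

\begin{proof}
Fix $m\in\Z$. For $i>m$, put $s_i=1$, $|i|_m=i-m$ and $J_i=\{j:m<j<i\}$. For $i\le m$, put $s_i=-1$, $|i|_m=m+1-i$ and $J_i=\{j:i<j\le m\}$. For finite $D\subset\Z$ define
\[
W_m(D;x)=\prod_{i\in D}\Big(e^{2s_i\kappa_i(x-i\ell)}\prod_{j\in J_i}B_{ij}\Big)\prod_{i<j\text{ in }D}B_{ij}^{-s_is_j}.
\]

\medskip
\fbox{Claim 1}\ : if $n_1\le m\le n_2$, then $q_\Lambda=-2\big(\log\sum_{D\subset\Lambda}W_m(D;x)\big)''$ on $\R$.

Let $S_m=\{i\in\Lambda:i\le m\}$, and write each $S\subset\Lambda$ as a symmetric difference $S_m\triangle D$. The function $\log w$ is quadratic in the indicator of $S$. Expanding it about $S_m$ gives
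\[
\log\frac{w(S)}{w(S_m)}=\sum_{i\in D}s_i\Big(\log c_i+2\kappa_ix-\sum_{j\in S_m\setminus\{i\}}\log B_{ij}\Big)-\sum_{i<j\text{ in }D}s_is_j\log B_{ij}.
\]
By the choice of $c_i$, this equals $\log W_m(D;x)$. Since $\log w(S_m;x)$ is affine in $x$, the claim follows.

\medskip
\fbox{Claim 2}\ : for $x\in[m\ell,(m+1)\ell]$ and $k\ge0$, we have
\[
|\partial_x^kW_m(D;x)|\le k!\prod_{i\in D}Ce^{-2|i|_m}.
\]

On this interval $s_i(x-i\ell)\le-(|i|_m-1)\ell$. By \eqref{B}, $\prod_{j\in J_i}B_{ij}\le e^{\gamma|i|_m}$. A factor $B_{ij}^{-s_is_j}$ exceeds one only if $s_i\ne s_j$. We assign such a factor to an index of the pair with larger $|\cdot|_m$, say $i$. Then $|i-j|\le2|i|_m$, so by \eqref{B} the factors assigned to $i$ have product at most $e^{2\gamma|i|_m}$. Using \eqref{E0}, we obtain
\[
W_m(D;x)\le\prod_{i\in D}e^{3\gamma|i|_m-2\kappa_-\ell(|i|_m-1)}\le\prod_{i\in D}e^{2\kappa_-\ell}e^{-2|i|_m}.
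\]
Finally, $|\partial_x^kW_m|\le(2\kappa_+|D|)^kW_m\le k!\,e^{2\kappa_+|D|}W_m$. This proves the claim.

\medskip
Since $\prod_i(1+Ce^{-2|i|_m})<\infty$, the series $\Theta_m=\sum_DW_m(D;\cdot)$ over all finite $D$ converges with all derivatives on $[m\ell,(m+1)\ell]$, uniformly in $m$. The sets $D$ not contained in $\{i:|i|_m\le R\}$ contribute $O(e^{-2R})$ to each derivative. The empty set contributes $1$, so $\Theta_m\ge1$, and the same holds for the sums in Claim~1.

Define $q=-2(\log\Theta_m)''$ on $[m\ell,(m+1)\ell]$. Claim~1 gives the first estimate of the lemma, and likewise for all derivatives. Hence $q$ is smooth with bounded derivatives.

For $x\ge n_2\ell$, use Claim~1 with $m=n_2$. All $s_i$ with $i\in\Lambda$ are then negative. So every term with $D\ne\emptyset$, and each of its derivatives, is at most $e^{-2\kappa_-(x-n_2\ell)}$ times its absolute value at $n_2\ell$. This gives the second estimate on the right. On the left, use $m=n_1$.

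Finally, truncate $\Theta_m(m\ell+y)$ to sets $D\subset\{i:|i|_m\le R\}$. The truncation and its derivatives are continuous functions, independent of $m$, of $y$ and $(\lambda_{m+i})_{|i|\le R}$. By \eqref{B}, these vectors stay in a compact set on which the coordinates are distinct. Uniform continuity and the tail bound give \eqref{local}.
\end{proof}

\begin{lemma}\label{ap}
We have $q\in\cW$. If the support of $\nu$ is an interval, then $q$ is limit-periodic.
\end{lemma}

\begin{proof}
Let $q_J$ be the $2^J\ell$-periodic function that equals $q$ on $[0,2^J\ell)$. Given $\e$, take $R$ and $\delta$ from Lemma~\ref{limit}. The monotone function $Q$ varies by more than $\delta$ on at most $(b-a_0)/\delta$ of the dyadic intervals of length $2^{-J}$. Hence $|q-q_J|\le\e$ on $[m\ell,(m+1)\ell)$, unless $m$ belongs to one of at most $(2R+1)(b-a_0)/\delta$ residue classes modulo $2^J$. Since $q$ is bounded, $\|(0,q-q_J)\|_W\to0$ as $J\to\infty$. Bounded periodic functions belong to $\cW$, so $q\in\cW$.

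If $Q$ is continuous, there are no exceptional classes for large $J$, and $q_J\to q$ uniformly. Since $q$ is Lipschitz, mollifying $q_J$ gives continuous periodic approximants.
\end{proof}

\begin{lemma}\label{rot}
For $E<E_0$, the potential $q+E_0$ has rotation number $\pi\ell^{-1}\nu((-\infty,E])$.
\end{lemma}

\begin{proof}
Let $0<2\e<E_0-E$ and $\Lambda=\{1,\dots,n\}$. By Lemma~\ref{limit} there is an $R$, independent of $n$, such that $|q-q_\Lambda|\le\e$ on $[R,n\ell-R]$ and $|q_\Lambda|\le\e$ outside $[-R,n\ell+R]$. Also, $q$ and $q_\Lambda$ are bounded uniformly in $n$.

The eigenvalues below $E_0$ for the potential $q_\Lambda+E_0$ are $\lambda_1,\dots,\lambda_n$. By oscillation theory, a nontrivial real solution for this potential at energy $E\pm\e$ has $\#\{i\in\Lambda:\lambda_i<E\pm\e\}+O(1)$ zeros on $\R$. By the bounds above, only $O(1)$ of them lie outside $[R,n\ell-R]$. Let $Z_n$ be the number of zeros in $[0,n\ell]$ of a solution for $q+E_0$ at energy $E$. Sturm comparison gives
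\[
\#\{i\in\Lambda:\lambda_i<E-\e\}-O(1)\le Z_n\le\#\{i\in\Lambda:\lambda_i<E+\e\}+O(1).
\]
Divide by $n\ell$, and let $n\to\infty$ and then $\e\to0$. Since $\nu$ has no atoms, the result follows from \eqref{zeros}.
\end{proof}

\subsection{The Characterization}

\begin{theorem}\label{inverse}
Let $a<b$, and let $r:[a,b]\to[0,\infty)$ be extended by constants to $\R$. The following are equivalent:
\begin{itemize}
\item[i)] on $[a,b]$, $r$ is the rotation number of a potential in $\cB$;
\item[ii)] $r$ is nondecreasing and satisfies \eqref{dini};
\item[iii)] on $[a,b]$, $r$ is the rotation number of a smooth potential in $\cW$ that is bounded together with all its derivatives.
\end{itemize}
If $r$ is strictly increasing on $[a,b]$, the potential in {\rm iii)} can be chosen limit-periodic.
\end{theorem}

\begin{proof}
Clearly iii) implies i), and i) implies ii) by \eqref{mono} and \eqref{diniB}. Assume ii). If $r(b)=0$, take the constant potential $b$. Otherwise put $a_0=a-1$ and $\ell=\pi/r(b)$. Let $\nu$ be the probability measure whose distribution function equals $r/r(b)$ on $[a,b]$ and is affine on $[a_0,a]$, with value zero at $a_0$. By Fubini's theorem,
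\[
\int\log^+\frac1{|t-E|}\,d\nu(t)=\int_0^1\nu((E-s,E+s))\,\frac{ds}s ,
\]
so \eqref{dini} implies \eqref{U}. By Lemmas~\ref{limit}, \ref{ap} and~\ref{rot}, the potential $q+E_0$ satisfies iii). If $r$ is strictly increasing, the support of $\nu$ is an interval, and $q$ is limit-periodic.
\end{proof}

Gan and Kr\"uger \cite{GaK} construct, for each modulus smaller than $1/\log(1/s)$, a discrete limit-periodic potential that violates it. Theorem~\ref{inverse} gives a single potential on the line that attains this modulus. In particular, \eqref{logH} is optimal.

\begin{corollary}
There is a smooth limit-periodic potential with
\[
\limsup_{s\downarrow0}\ \log(1/s)\sup_{0\le E\le1}\big(\rho(E+s)-\rho(E)\big)\ge1 .
\]
\end{corollary}

\begin{proof}
For $j\ge2$, let $s_j=\exp(-2^j)$ and $I_j=[2^{-j},2^{-j}+s_j]$. Let $dr$ be Lebesgue measure on $[0,1]$ plus a mass $2^{-j}$ spread uniformly over each $I_j$. Each $E$ satisfies $\dist(E,I_j)<2^{-j-2}$ for at most one $j$. That interval contributes at most $2^{-j}(1+\log(2/s_j))\le2$ to $\int\log^+(1/|t-E|)\,dr(t)$. The other intervals contribute at most $\sum_j2^{-j}(j+2)$. So Theorem~\ref{inverse} applies, and $r$ increases by at least $1/\log(1/s_j)$ across $I_j$.
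\end{proof}

\section{Uniformly Almost Periodic Potentials}\label{s6}

\subsection{Spectrum and Gap Labels}

Let $p\in\cS$ represent $\mu$. Its hull $\Omega$ is the closure of its translates with respect to $\|\cdot\|_S$. This is a compact connected abelian group, and the translation flow $\omega\mapsto\omega\cdot x$ is minimal. The characters $e_\xi$ of $\Omega$ are indexed by the frequency module $\cM$, the countable group generated by the Fourier--Bohr exponents of $\sigma$ and $\tau$. They satisfy $e_\xi(\omega\cdot x)=e^{\ii\xi x}e_\xi(\omega)$; see \cite{LZ}. If we replace $p$ by the pair \eqref{canon}, which is again in $\cS$, then $\cM$ is generated by the exponents of $\mu$ itself. By \eqref{logH}, all $\omega\in\Omega$ have the same rotation number.

We use van Kampen's theorem \cite{vK}: every continuous map from $\Omega$ to the unit circle has the form $e_\xi e^{\ii g}$, with $\xi\in\cM$ and $g\in C(\Omega,\R)$.

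The form $\int(-\sigma(u\bar v)'+\tau u\bar v)$ is bounded on $H^1(\R)$ by $C(\|p\|_S+\|p\|_S^2)$, and it is infinitesimally bounded with respect to $\int|u'|^2$; compare \cite{HM}. Thus each $\omega$ defines a self-adjoint operator $H_\omega$ with form domain $H^1$. As a map $H^1\to H^{-1}$, it depends norm continuously on $\omega$. For a large constant $c_0$, the form of $H_\omega+c_0$ is equivalent to $\|u\|_{H^1}^2$.

By the spectral theorem, a real $E$ is outside the spectrum exactly when $H_\omega-E:H^1\to H^{-1}$ is bounded below, or equivalently invertible. The set of $\omega$ for which this holds is open and invariant. By minimality, the spectrum $\Sigma$ does not depend on $\omega$. For $E$ in a bounded set,
\begin{equation}\label{res}
\|(H_\omega-E)^{-1}\|_{H^{-1}\to H^1}\le C\big(1+1/\dist(E,\Sigma)\big).
\end{equation}
We also note that, for $\omega\in\Omega$ and $z$ in a bounded set, all solutions of \eqref{sys} satisfy
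\begin{equation}\label{obs}
|Y(x)|^2\le C\int_{x-1}^x|\psi|^2 .
\end{equation}
Indeed, by translation we may take $x=1$. The integral is then a continuous positive function of $(\omega,z,Y(1))$ on $|Y(1)|=1$, and \eqref{obs} follows by compactness.

The next proof adapts the arguments of \cite{JM,J} to this setting.

\begin{theorem}\label{gap}
Let $\mu\in\cS$. Then $\Sigma$ is the support of $d\rho$, and $2\rho(E)\in\cM$ for every real $E\notin\Sigma$.
\end{theorem}

\begin{proof}
Let $E\in\Sigma$ and let $\e>0$ be small. Choose $u\in C_c^\infty$ with $\|u\|_{H^1}=1$ and $\|(H_p-E)u\|_{H^{-1}}<\e$. By almost periodicity, a relatively dense set of translates of $u$ satisfies the same inequality. For large $x$, we can therefore select at least $c_\e x$ such translates, supported in intervals in $(0,x)$ at mutual distance at least $3$. Inserting disjointly supported cutoffs in the test function, we obtain
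\[
\|(H_p-E)v\|_{H^{-1}}\le C\e\|v\|_{H^1}
\]
for all $v$ in their span, with $C$ independent of $\e$. Expand $v$ in Dirichlet eigenfunctions of $(0,x)$. It follows that at least $c_\e x$ Dirichlet eigenvalues $\zeta$ satisfy $|\zeta-E|\le C\e(\zeta+c_0)$; otherwise some $v\ne0$ in the span would be orthogonal to all the corresponding eigenfunctions and would violate the estimate. By \eqref{count}, $\rho(E+C\e)>\rho(E-C\e)$. Hence $E$ is in the support of $d\rho$.

Now let $E\notin\Sigma$. By \eqref{obs} and the constancy of the Wronskian, at each end of the line the square integrable solution is unique up to a scalar. For $y<0$, the function $u_y=(H_\omega-E)^{-1}\delta_y\in H^1$ solves \eqref{eq} on both sides of $y$. If it vanishes to the right of $y$, then to the left of $y$ it is a nontrivial square integrable solution that vanishes at $y$. By uniqueness this cannot happen for every $y<0$. So some $u_y$ is nontrivial on $(0,\infty)$.

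For fixed $y$, the function $u_y$ depends continuously on $\omega$ in $H^1$. By \eqref{sys}, so does $(u_y^{[1]}(0),u_y(0))$. Therefore the Pr\"ufer angle $h_E(\omega)\in\R/\pi\Z$ at $x=0$ of the solution decaying at $+\infty$ is continuous on $\Omega$. Write $e^{2\ii h_E}=e_\xi e^{\ii g}$. The angle of this solution at $x$ is $h_E(\omega\cdot x)$ modulo $\pi$, so $2\theta(x)=\xi x+O(1)$. This shows that
\begin{equation}\label{h}
2\rho(E)\in\cM\qquad\text{and}\qquad e^{2\ii h_E}=e_{2\rho(E)}\,e^{\ii g},\quad g\in C(\Omega,\R).
\end{equation}
Since $\cM$ is countable and $\rho$ is continuous, $\rho$ is constant on each gap.
\end{proof}

\subsection{An Obstruction}

An obstruction to almost periodicity of a different kind, for Jacobi matrices with absolutely continuous spectrum, was found by Volberg and Yuditskii \cite{VY}. Ours comes from rationally independent gap labels.

\begin{theorem}\label{obstr}
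There is a nonnegative nondecreasing $C^\infty$ function $r$ on $[-1,2]$ that is the restriction of the rotation number of a potential in $\cW$, but of no potential in $\cS$.
\end{theorem}

\begin{proof}
Construct a Cantor set $\cC\subset[0,1]$ as follows. At stage $n\ge1$, remove the open middle interval of length $4^{-n}$ from each of the $2^{n-1}$ remaining intervals, which have length at least $2^{-n}$. The set $\mathcal E_n$ of centers of the intervals removed at stage $n$ has $2^{n-1}$ points, separated by at least $2^{-n}$.

List all removed intervals as $G_j$, with centers $E_j$. Let $\beta_j\ge0$ be a smooth function of integral one supported inside the left quarter of $G_j$, and put
\[
r(E)=\int_{-\infty}^E\sum_ja_j\beta_j .
\]
Here the $a_j$ are independent and uniformly distributed in $(0,\e_j)$, with $\e_j$ so small that the series converges in $C^\infty$. In a nontrivial finite rational combination of the numbers $r(E_j)$, the variable $a_j$ belonging to the rightmost center involved has a nonzero coefficient. So these numbers are almost surely linearly independent over $\Q$, and we fix such a choice. Note that $dr(\cC)=0$.

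By Theorem~\ref{inverse}, $r$ is realized in $\cW$. Suppose that $\rho=r$ on $[-1,2]$ for a pair in $\cS$. By Theorem~\ref{gap}, $\dist(E,\Sigma)\ge4^{-n-1}$ for $E\in\mathcal E_n$. For $\omega\in\Omega$, let $\psi(x,z)$ be the solution with $Y(0)=(1,0)^T$.

\medskip
\fbox{Claim 1}\ : for some $\omega\in\Omega$, we have $|\psi(x,E)|\le C4^n$ for all $x\ge0$, $n\ge1$ and $E\in\mathcal E_n$.

Put $\xi_j=2r(E_j)$, and write $e^{2\ii h_{E_j}}=e_{\xi_j}e^{\ii g_j}$ as in \eqref{h}. Given $k$, choose a $\Q$-linear map $\Pi:\R\to\R^k$ that sends $\xi_1,\dots,\xi_k$ to the standard basis. For $t\in\R^k$, the map $\xi\mapsto e^{\ii t\cdot\Pi\xi}$ is a character of $\cM$. By Pontryagin duality it defines a point $\iota(t)\in\Omega$, which depends continuously on $t$ and satisfies $e_{\xi_j}(\iota(t))=e^{\ii t_j}$.

The bounded continuous map $t\mapsto-(g_j(\iota(t)))_{j\le k}$ has a fixed point by Brouwer's theorem. At the corresponding point of $\Omega$ we have $h_{E_j}=0$ for $j\le k$. By compactness, there is an $\omega$ with $h_{E_j}(\omega)=0$ for all $j$.

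For this $\omega$, each $\psi(\cdot,E_j)$ belongs to $H^1(0,\infty)$. Its extension by zero satisfies $(H_\omega-E_j)\psi=-\delta_0$. The claim follows from \eqref{res} and the embedding $H^1\subset L^\infty$. We fix this $\omega$.

\medskip
\fbox{Claim 2}\ : there is a $c_1>0$ such that $|\psi(x,E+\ii y)|\ge c_1ye^{c_1xy}$ for all $E\in[0,1]$, $0<y\le1$ and integers $x\ge1$.

Let $A(x)=\int_0^x|\psi|^2$. From \eqref{sys} we get $\operatorname{Im}(\bar\psi\psi^{[1]})(x)=-yA(x)$. By \eqref{obs},
\[
yA(x)\le|\psi(x)|\,|\psi^{[1]}(x)|\le C\big(A(x)-A(x-1)\big).
\]
Since $A(1)\ge c$, iteration gives $A(x)\ge ce^{cxy}$. Also $|\psi^{[1]}(x)|\le CA(x)^{1/2}$ by \eqref{obs}. Hence $|\psi(x)|\ge cyA(x)^{1/2}$, which proves the claim.

\medskip
We now show that the two claims are incompatible. Take $x=n^2$. By Lemma~\ref{growth}, $\psi(x,\cdot)$ is entire of order at most $1/2$. Its zeros $\zeta_k$ are the Dirichlet eigenvalues of $(0,x)$, and they are simple by \eqref{mono}. If $E$ is real and is not a zero, Hadamard's theorem gives
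\begin{equation}\label{had}
\log|\psi(x,E+\ii y)|=\log|\psi(x,E)|+\frac12\sum_k\log\Big(1+\frac{y^2}{(E-\zeta_k)^2}\Big).
\end{equation}

Fix $\eta>0$. Choose $\delta<1/4$ such that the closed $2\delta$-neighborhood of $\cC$ has $dr$-measure less than $\eta$. Call a zero \emph{near} if it lies in this neighborhood, which is a finite union of intervals. By \eqref{count}, there are at most $\eta x$ near zeros when $n$ is large.

For large $n$, the other zeros are at distance at least $\delta$ from $\mathcal E_n$. By \eqref{count} and Lemma~\ref{growth}, $\#\{k:|\zeta_k|\le t\}\le Cx(1+t)^{1/2}$. So for $E\in\mathcal E_n$ these zeros contribute at most $C_\delta xy^2$ to \eqref{had}.

Discard the points of $\mathcal E_n$ at distance less than $2^{-n}$ from a near zero. At most $2\eta n^2$ points are lost, so at least $2^{n-2}$ remain. For each near zero $\zeta$, the sum over the remaining points satisfies
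\[
\frac12\sum_E\log\Big(1+\frac{y^2}{(E-\zeta)^2}\Big)\le\sum_{m\ge1}\log\Big(1+\frac{4^ny^2}{m^2}\Big)\le2^n\pi y .
\]
Hence, for some remaining $E$, the near zeros contribute at most $4\pi\eta xy$ to \eqref{had}. For this $E$, the two claims give
\[
\log(c_1y)+c_1xy\le\log(C4^n)+4\pi\eta xy+C_\delta xy^2 .
\]
Divide by $xy=n^2y$, and let $n\to\infty$ and then $y\to0$. We obtain $c_1\le4\pi\eta$ for every $\eta>0$, a contradiction.
\end{proof}

\begin{remark}
For potentials in $\cS$, Theorem~\ref{inverse} settles the case of strictly increasing functions. Theorem~\ref{obstr} shows that further conditions appear when there are infinitely many gaps. We do not know a complete criterion in that case.
\end{remark}

\end{document}
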